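\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RM}{\mathbb{RM}}
\newcommand{\ty}[1]{\mathtt{#1}}

\title{Lines, stacks, and waves by a single pigeonhole argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two edges of a matching on a linearly ordered set are aligned, nested, or crossing. A sub-matching whose pairs are all of one kind is called, respectively, a \emph{line}, a \emph{stack}, or a \emph{wave}. Dudek, Grytczuk, and Ruci\'nski proved that $\ell sw+1$ edges force a line of size $\ell+1$, a stack of size $s+1$, or a wave of size $w+1$.

We prove this theorem in one paragraph, using the pigeonhole principle once and no other result. The same labeling sharpens their extension to $3$-uniform matchings. We also give a short proof of their theorem on the largest $r$-twins in a random matching.
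\end{abstract}

\section{Introduction}

\subsection{Background}

An \emph{ordered matching} is a finite family of disjoint pairs, called \emph{edges}, of elements of a linearly ordered set. Its \emph{size} is the number of edges. Two ordered matchings are \emph{order-isomorphic} if an increasing bijection between their vertex sets takes edges to edges. Writing the same letter at both ends of each edge turns a matching into a word. Two edges then spell $AABB$ (an \emph{alignment}), $ABBA$ (a \emph{nesting}), or $ABAB$ (a \emph{crossing}).

Dudek, Grytczuk, and Ruci\'nski \cite{DGR} found the exact number of edges that forces a sub-matching of prescribed size in which all pairs spell the same word (Theorem~\ref{main} below). Their result contains the Erd\H{o}s--Szekeres Theorem on monotone subsequences \cite{ES}, which is the case of matchings without alignments.

The proof in \cite{DGR} has two stages. A pigeonhole argument first produces a large nesting-free sub-matching, called a landscape. The landscape is then decomposed greedily, and a second pigeonhole argument is applied to the pieces. Huynh, Joos, and Wollan \cite{HJW} had earlier obtained the diagonal case by a shorter argument, which works for all parameters and also has two stages. They extract pairwise intersecting intervals by Dilworth's theorem, read them as a permutation, and apply the Erd\H{o}s--Szekeres Theorem. A further proof, which we have not consulted, is in an appendix to \cite{DGRu}. Extensions to hypergraphs appear in \cite{AJKS,DGRu,SZ}, where \cite{AJKS} and \cite{SZ} also make use of partial orders.

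\subsection{Topics and organization}

Our main purpose is to prove Theorem~\ref{main} in one stage, with no intermediate structure and no auxiliary theorem. The obstacle to a direct proof, pointed out in \cite{DGR}, is that crossing is not transitive: consider $ABACBC$. But alignment and nesting are transitive, and this suffices. We give each edge one number that separates aligned edges and another that separates nested edges. Edges that agree in both numbers must then cross. The proof is in Subsection~\ref{arb}.

The device itself is classical. Pairs of labels come from Seidenberg's proof of the Erd\H{o}s--Szekeres Theorem \cite{Sei}, and each of our numbers is the height function behind Mirsky's theorem \cite{Mir}. Together they form the usual product coloring of a union of two comparability graphs; see Dumitrescu and T\'oth \cite{DT} for the Ramsey properties of such unions. Our contribution is the observation that the color classes are already the waves that the theorem asks for.

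Assigning two labels at once has another advantage, since one label may restrict the other. In Subsection~\ref{triples} this yields a stronger form of the $3$-uniform theorem of \cite{DGR}. Section~\ref{twins}, which is independent of Section~\ref{unav}, shortens the longest proof in \cite{DGR}, the one concerning twins in random matchings.

\section{Unavoidable sub-matchings}\label{unav}

An ordered matching is a \emph{line}, a \emph{stack}, or a \emph{wave} if all its pairs of edges are, respectively, alignments, nestings, or crossings. With three edges these are
\[
AABBCC,\qquad ABCCBA,\qquad ABCABC.
\]
A single edge is of all three kinds. We write $e<f$ if the left end of $e$ precedes that of $f$. A sub-matching \emph{starts} at its first edge in this order and \emph{ends} at its last.

\subsection{In arbitrary matchings}\label{arb}

\begin{theorem}[Dudek, Grytczuk, and Ruci\'nski \cite{DGR}]\label{main}
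For all positive integers $\ell,s,w$, an ordered matching with more than $\ell sw$ edges contains a line of size $\ell+1$, a stack of size $s+1$, or a wave of size $w+1$.
\end{theorem}

\begin{proof}
Label each edge $e$ by $(\lambda(e),\sigma(e))$, the sizes of a largest line and a largest stack starting at $e$. Let $e<f$. If they form an alignment, then $e$ can be added to any line starting at $f$, so $\lambda(e)>\lambda(f)$. If they form a nesting, then $e$ can be added to any stack starting at $f$, so $\sigma(e)>\sigma(f)$. Hence edges with the same label cross pairwise, that is, they form a wave. If there is no line of size $\ell+1$ and no stack of size $s+1$, then at most $\ell s$ labels occur, and one of them is shared by more than $w$ edges.
\end{proof}

For example, in $ABACDBDC$ the edges $A,B,C,D$ receive the labels $(2,1)$, $(1,1)$, $(1,2)$, $(1,1)$, and the resulting waves are $\{A\}$, $\{B,D\}$, and $\{C\}$. Taking $\ell=s=w=\lceil n^{1/3}\rceil-1$ shows that any $n\ge2$ edges include a line, a stack, or a wave of size at least $n^{1/3}$.

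For completeness, here is the extremal example of \cite{DGR}, written in coordinates. As usual, $[m]=\{1,\dots,m\}$.

\begin{proposition}[\cite{DGR}]
For all positive integers $\ell,s,w$, the conclusion of Theorem~\ref{main} fails for some matching of size $\ell sw$.
\end{proposition}

\begin{proof}
Order $\mathbb Z^3$ lexicographically, and for each index $(i,j,k)\in[\ell]\times[s]\times[w]$ join $(i,-j,k)$ to $(i,j,k)$. Two edges form an alignment, a nesting, or a crossing according to whether their indices first differ in $i$, in $j$, or in $k$. So lines, stacks, and waves have at most $\ell$, $s$, and $w$ edges, respectively.
\end{proof}

\subsection{3-uniform matchings}\label{triples}

An \emph{ordered $3$-uniform matching} is a finite family of disjoint triples in a linearly ordered set. The \emph{front} of a triple $e=\{e_1<e_2<e_3\}$ is $\{e_1,e_2\}$, and its \emph{back} is $\{e_2,e_3\}$. The fronts form an ordered matching, and so do the backs.

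Let $\ty L,\ty S,\ty W$ stand for alignment, nesting, and crossing. Two triples have \emph{type $XY$} if their fronts form $X$ and their backs form $Y$. An \emph{$XY$-clique} is a set of triples all of whose pairs have type $XY$. This classification is taken from \cite{DGR}, where $\ty{LL}$-cliques are called semi-lines and the other eight types are denoted by $\mathcal R_{XY}$.

\begin{theorem}\label{three}
Given positive integers $a_{XY}$ for $X,Y\in\{\ty L,\ty S,\ty W\}$, put
\[
P=a_{\ty{LS}}a_{\ty{LW}},\qquad Q=a_{\ty{SL}}a_{\ty{WL}},\qquad
R=a_{\ty{SS}}a_{\ty{SW}}a_{\ty{WS}}a_{\ty{WW}}.
\]
An ordered $3$-uniform matching with more than $a_{\ty{LL}}(P+Q-1)R$ triples contains, for some $X$ and $Y$, an $XY$-clique of size $a_{XY}+1$.
\end{theorem}

\begin{remark}
The theorem in \cite[Subsection 2.2]{DGR} has $PQ$ in place of $P+Q-1$. It follows from Theorem~\ref{three}, since the difference is $(P-1)(Q-1)\ge0$. When all parameters equal $m$, the bound drops from $m^9$ to less than $2m^7$.

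This order of magnitude is known. The exponent $7$ is due to Anastos, Jin, Kwan, and Sudakov \cite{AJKS}. Sauermann and Zakharov \cite{SZ} have a bound with $4(P+Q)$ in place of $P+Q-1$, and with the stronger conclusion that in the $\ty{LL}$ case all pairs spell $AAABBB$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose that every $XY$-clique has size at most $a_{XY}$. Triples $e,f$ with $e_1<f_1$ have type $\ty{LL}$ exactly when $e_2<f_1$ and $e_3<f_2$, and this relation is transitive. Labeling each triple by the size of a largest $\ty{LL}$-clique in which it comes first therefore splits the matching into at most $a_{\ty{LL}}$ classes with no pair of type $\ty{LL}$. We work inside one class $M$ and show that $|M|\le(P+Q-1)R$.

Label $e\in M$ by $(x(e),y(e))$. Here $x(e)$ is the size of a largest line of fronts \emph{starting} at the front of $e$, and $y(e)$ is the size of a largest line of backs \emph{ending} at the back of $e$. If the fronts of some triples of $M$ form a line, then their backs contain no alignment, no stack larger than $a_{\ty{LS}}$, and no wave larger than $a_{\ty{LW}}$. So $x(e)\le P$ by Theorem~\ref{main}, and likewise $y(e)\le Q$.

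If both $x(e)>1$ and $y(e)>1$, then there are $f,g\in M$ with $f_3<e_2<g_1$. This is impossible, as $f$ and $g$ would have type $\ty{LL}$. Thus every label has a coordinate equal to $1$, and at most $P+Q-1$ labels occur.

Finally, consider the triples with one fixed label. No two of their fronts are aligned, nor are any two of their backs. By Theorem~\ref{main} applied to the backs, a stack of their fronts has size at most $a_{\ty{SS}}a_{\ty{SW}}$, and a wave of their fronts has size at most $a_{\ty{WS}}a_{\ty{WW}}$. By Theorem~\ref{main} applied to the fronts, there are at most $R$ such triples.
\end{proof}

\section{Twins in random matchings}\label{twins}

We say that $r$ sub-matchings of an ordered matching $M$ are \emph{$r$-twins} if they are pairwise disjoint and order-isomorphic. Let $t_r(M)$ be the largest possible number of edges in each of them. Let $\RM_n$ be chosen uniformly from the $(2n-1)!!$ matchings of size $n$ on $[2n]$. We write \emph{a.a.s.} for ``with probability tending to $1$ as $n\to\infty$''.

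\begin{theorem}[\cite{DGR}]\label{tw}
Fix $r\ge2$. Then a.a.s.\ $t_r(\RM_n)=\Theta\big(n^{r/(2r-1)}\big)$.
\end{theorem}

As in \cite{DGR}, the upper bound is a first moment estimate, and the lower bound comes from a matching in an auxiliary graph on intervals. In \cite{DGR} that matching is found by estimating the tails of the degrees, discarding vertices of large degree, and applying the Azuma--Hoeffding inequality. The hypergraph version \cite{DGRt} proceeds similarly, with Talagrand's inequality. We instead borrow the Poissonization that Bukh and Rudenko \cite{BR} used for permutations, after which one union bound suffices.

We need the standard splitting property of the Poisson distribution (see \cite{Kin}). Suppose that a Poisson number of items, with mean $\theta$, are placed independently into finitely many boxes, each item entering box $b$ with probability $q_b$. Then the numbers of items in the boxes are independent Poisson variables with means $\theta q_b$.

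\begin{proof}[Proof of Theorem \ref{tw}]
Let $u_1,v_1,u_2,v_2,\dots$ be independent uniform points of $[0,1]$, and put $M_m=\{\{u_h,v_h\}:h\in[m]\}$. All orderings of the first $2m$ points are equally likely, so up to order-isomorphism $M_m$ is distributed as $\RM_m$.

\smallskip
\textbf{Upper bound.} Any $r$ disjoint $k$-element sets of indices give $r$ independent copies of $\RM_k$. These are twins with probability $((2k-1)!!)^{1-r}\le (k!)^{1-r}$. Larger twins contain twins of size $k$, so
\[
\Pr(t_r(M_n)\ge k)\le\binom nk^r(k!)^{1-r}\le\frac{n^{rk}}{(k!)^{2r-1}}
\le\left(n^r(e/k)^{2r-1}\right)^k.
\]
This tends to $0$ for $k=\lceil 3n^{r/(2r-1)}\rceil$.

\smallskip
\textbf{Lower bound.} Now let $k=\lfloor cn^{r/(2r-1)}\rfloor$, where $c^{2r-1}=1/(2\cdot16^r r!)$, and cut $[0,1]$ into consecutive intervals $I_1,\dots,I_{4k}$ of equal length. Let $Z$ be Poisson with mean $n/2$ and independent of the points. By Chebyshev's inequality, a.a.s.\ $Z\le n$, so it suffices to find twins of size $k$ in $M_Z$.

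The numbers of edges of $M_Z$ between $I_i$ and $I_j$, for $i<j$, are independent Poisson variables with mean $\mu=n/(16k^2)=o(1)$. Define a graph $G$ on $[4k]$ by joining $i$ and $j$ when this number is at least $r$. The edges of $G$ appear independently, with a common probability $p$ satisfying
\[
kp\ge ke^{-\mu}\frac{\mu^r}{r!}=\frac{e^{-\mu}n^r}{16^r\,r!\,k^{2r-1}}\ge2e^{-\mu}.
\]
Hence $(2k-1)p\ge3$ for large $n$, and the probability that $G$ has an independent set of size $2k$ is at most
\[
2^{4k}(1-p)^{k(2k-1)}\le(16/e^3)^k=o(1).
\]
The vertices missed by a maximal matching are independent, so a.a.s.\ $G$ contains a matching $T$ of size $k$. For every $ij\in T$, take $r$ edges of $M_Z$ between $I_i$ and $I_j$ and give one to each of $r$ sub-matchings. These sub-matchings are disjoint, and each is order-isomorphic to~$T$.
\end{proof}

\section{Final remarks}

Unlike Theorem~\ref{main}, Theorem~\ref{three} is not always optimal. Let $a_{\ty{LW}}=a_{\ty{WL}}=2$ and let the other parameters be $1$. The theorem requires four triples, but three suffice. Indeed, we may assume that all their pairs have type $\ty{LW}$ or $\ty{WL}$, so they can be named $e,f,g$ with $e_i<f_i<g_i$ for $i=1,2,3$. If the fronts of $e$ and $g$ cross, then all three fronts cross and we have a $\ty{WL}$-clique. Otherwise the backs of $e$ and $g$ cross, and in the same way we have an $\ty{LW}$-clique.

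\begin{problem}
For all values of the nine parameters, find the least number of triples that forces the conclusion of Theorem~\ref{three}.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AJKS} M.~Anastos, Z.~Jin, M.~Kwan, and B.~Sudakov, Extremal, enumerative and probabilistic results on ordered hypergraph matchings, \emph{Forum Math. Sigma} \textbf{13} (2025), e55.

\bibitem{BR} B.~Bukh and O.~Rudenko, Order-isomorphic twins in permutations, \emph{SIAM J. Discrete Math.} \textbf{34} (2020), 1620--1622.

\bibitem{DGR} A.~Dudek, J.~Grytczuk, and A.~Ruci\'nski, Ordered unavoidable sub-structures in matchings and random matchings, \emph{Electron. J. Combin.} \textbf{31}(2) (2024), \#P2.15.

\bibitem{DGRu} A.~Dudek, J.~Grytczuk, and A.~Ruci\'nski, Erd\H{o}s--Szekeres type theorems for ordered uniform matchings, arXiv:2301.02936.

\bibitem{DGRt} A.~Dudek, J.~Grytczuk, and A.~Ruci\'nski, Twins in ordered hyper-matchings, arXiv:2310.01394.

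\bibitem{DT} A.~Dumitrescu and G.~T\'oth, Ramsey-type results for unions of comparability graphs, \emph{Graphs Combin.} \textbf{18} (2002), 245--251.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

\bibitem{HJW} T.~Huynh, F.~Joos, and P.~Wollan, A unified Erd\H{o}s--P\'osa theorem for constrained cycles, \emph{Combinatorica} \textbf{39} (2019), 91--133.

\bibitem{Kin} J.~F.~C.~Kingman, \emph{Poisson Processes}, Oxford University Press, 1993.

\bibitem{Mir} L.~Mirsky, A dual of Dilworth's decomposition theorem, \emph{Amer. Math. Monthly} \textbf{78} (1971), 876--877.

\bibitem{SZ} L.~Sauermann and D.~Zakharov, A sharp Ramsey theorem for ordered hypergraph matchings, \emph{Adv. Comb.} 2025:6.

\bibitem{Sei} A.~Seidenberg, A simple proof of a theorem of Erd\H{o}s and Szekeres, \emph{J. London Math. Soc.} \textbf{34} (1959), 352.

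\end{thebibliography}

\end{document}
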